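\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\qp}{\mathbb Q_p}
\newcommand{\qpb}{\overline{\mathbb Q}_p}
\newcommand{\fpb}{\overline{\mathbb F}_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\MM}{\mathcal M}
\newcommand{\FF}{\mathcal F}
\newcommand{\Sat}{\mathcal S}
\newcommand{\ov}{\overline}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{c-Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{coroll}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
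\numberwithin{equation}{section}

\begin{document}

\title[Universal Banach--Hecke modules]
{Universal Banach--Hecke modules of non-restricted weight are not free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split reductive group over $\qp$, with $p$ odd, and let $V$ be an irreducible algebraic representation of $G$. The
completed compact induction of $V$ is a module over the Banach--Hecke algebra of Schneider and Teitelbaum. For small weights it is known to be
topologically free, which yields invariant norms on locally algebraic principal series. We prove that if the highest weight of $V$ is not
$p$-restricted, then this module has no non-zero continuous linear form. For $\GL_2(\qp)$ with fixed central character we show that it is faithfully flat in
every weight, and topologically free precisely in the $p$-restricted weights.
\end{abstract}

\maketitle

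\section{Introduction}

Let $p$ be an odd prime and let $E$ be a finite extension of $\qp$ with ring of integers $\OO$. Let $G$ be a split connected
reductive group over $\Z_p$, let $K = G(\Z_p)$, and let $V$ be a $K$-stable lattice in the irreducible algebraic representation $V_E$
of highest weight $\xi$. The spherical Hecke algebra $\HH$ acts on $M\otimes_\OO E$, where $M = \ind_K^{G(\qp)} V$. Schneider and
Teitelbaum \cite{ST06} complete both objects $p$-adically. This gives an affinoid algebra $\BB$, the \emph{Banach--Hecke algebra}, and a
Banach $\BB$-module $\MM$ with a unitary action of $G(\qp)$. They conjecture that the completed fibre of $\MM$ at each point of $\BB$ is non-zero
(see \cite[\S5]{ST06} and \cite[\S6]{BS07}). At a generic point this asks for an invariant norm on a locally algebraic principal series,
and for $\GL_n$ it is closely tied to the crystalline case of the Breuil--Schneider conjecture.

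The conjecture holds whenever $\MM$ is \emph{topologically free}, that is, isomorphic to $c_0(I,\BB)$ for some set $I$. This is the
approach taken in \cite[\S5]{ST06} for $\GL_2$ and $\GL_3$ in weight zero, and Gro\ss e-Kl\"onne \cite{GK14} used freeness to construct invariant norms for weights in the
lowest alcove. One is thus led to ask whether $\MM$ is topologically free in every weight. As far as we know this had not been
decided even for $\GL_2(\qp)$.

In this paper we answer the question in the negative for every group that is not a torus.

\begin{thm}\label{thm:main}
  Suppose that $\ang{\xi,\alpha^\vee} \ge p$ for some simple root $\alpha$. Then every continuous $\BB$-linear map $\MM \to \BB$ is zero.
  In particular, $\MM$ does not embed in a topologically free $\BB$-module.
\end{thm}

Let $\HH^0$ denote the subring of elements of $\HH$ that preserve $M$.

\begin{coroll}\label{cor:main}
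  Under the same hypothesis, no $\HH^0$-module $M'$ with $M \subset M' \subset M\otimes_\OO E$ is projective.
\end{coroll}

Note that $M'$ is not required to be stable under $G(\qp)$, nor to be commensurable with $M$.

For $\GL_2$ the bound in Theorem~\ref{thm:main} is sharp. Let $\MM_r$ be the analogue of $\MM$ for $V_E = \Sym^r E^2$ in which
$\diag(p,p)$ acts trivially. It is a module over the Tate algebra $E\ang\tau$, where $\tau$ is the usual Hecke operator.

\begin{thm}\label{thm:gl2}
  Let $r \ge 0$.
  \begin{enumerate}
  \item The $E\ang\tau$-module $\MM_r$ is faithfully flat.
  \item It is topologically free if and only if $r \le p-1$.
  \item If $r \ge p$, there is no non-zero continuous $E\ang\tau$-linear map from $\MM_r$ to the ring of rigid analytic functions on the
    open disc $|\tau| < 1$.
  \end{enumerate}
\end{thm}

The ``if'' part of (2) is due to Barthel--Livn\'e \cite{BL94}. Part (3) says that for $r \ge p$ the bounded eigenfunctions of $\tau$ on the
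Bruhat--Tits tree cannot be chosen to depend analytically on the eigenvalue.

\subsection{Comparison with earlier results}

Freeness of the universal module over an integral or mod $p$ Hecke algebra was proved by Barthel--Livn\'e for $\GL_2$ \cite{BL94}, by
Bella\"\i che--Otwinowska for $\PGL_3$ in weight zero \cite{BO03}, and by Xu for $U(2,1)$ \cite{Xu}. Gro\ss e-Kl\"onne \cite{GK14} proved it for split groups over $\qp$ with
connected centre and weights in the closed lowest alcove. He also found two weights outside that alcove for which his sufficient
criterion fails, and he expressed doubts about freeness in general \cite[\S1, (5a)]{GK14}.

These statements concern one particular lattice. It is easy to find lattices whose reductions have Hecke torsion (see
Lemma~\ref{lm:sigma}), but this says nothing about $\MM$, which depends only on the commensurability class of $M$. Nor is the obstruction
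visible before completing or at individual points. For $\GL_2$ the uncompleted module is free over $E[\tau]$ in every weight, and $\MM_r$ is
faithfully flat by Theorem~\ref{thm:gl2}(1).

We do not prove or disprove the conjecture of Schneider and Teitelbaum, many cases of which are known by other methods
(for example \cite{BB10}, \cite{CEGGPS}). What we show is that for non-restricted weights it cannot be deduced from freeness of any Hecke-stable lattice containing $M$.
Our arguments do not cover $p = 2$, proper extensions of $\qp$, or restricted weights outside the lowest alcove.

\subsection{Methods used}

\subsubsection{Linear forms and reduction modulo $p$}

Suppose that $G = \GL_2$ and that $\ell$ is a non-zero linear form with values in $\OO\ang\tau$. We specialise $\ell$ at a point $a$ of the open unit
disc, rescale it so that it becomes primitive, and reduce it modulo $p$. As the ideal generated by the values of $\ell$ is finitely
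generated, all the functionals obtained in this way lie in one finite-dimensional space. On the other hand, the functional attached to
$a$ factors through a representation of finite length that is described by the theorems of Berger--Breuil \cite{BB10} and Berger \cite{Ber10}.
It follows that these representations have only finitely many semisimplifications as $a$ varies.

For $r \ge p$ we show that there are infinitely many. For $p \ge 5$ this can be extracted from explicit calculations of reductions of
crystalline representations \cite{Bre03}, \cite{BGR18}. We give a uniform argument instead. It uses automorphic forms for a Schottky group,
twisted by a varying character, and a lifting argument in the style of Deligne--Serre.

\subsubsection{Descent to a Levi subgroup}

For general $G$ we restrict a linear form to an annulus along which the centre of the Levi subgroup attached to $\alpha$ acts by units. The
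Satake transform is an isometry, so the annulus can be chosen in such a way that the form stays non-zero. We then evaluate the form on functions that are supported
in the big cell of a parabolic induction. To see that the result is bounded we use the contraction argument from Step~4 of the proof of
\cite[Thm.~3.1]{Her11b}.

\subsection{Arrangement of the paper}

Section~\ref{sec:satake} contains the facts about Hecke algebras that we need. In \S\ref{sec:gl2} we prove Theorem~\ref{thm:gl2}, and in
\S\ref{sec:general} we prove Theorem~\ref{thm:main} and its corollary.

\subsection{Notation}

Let $\varpi$ be a uniformiser of $\OO$ and $k$ the residue field. The letter $E'$ denotes a finite extension of $E$ inside $\qpb$, with ring
of integers $\OO'$. Fix a split maximal torus $T$ of $G$, a Borel subgroup $B$ containing it, and the opposite Borel subgroup
$\ov B = T\ov U$. We write $X_*$ for the cocharacter lattice, $W$ for the Weyl group and $\rho$ for half the sum of the positive roots. For
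$\lambda,\mu \in X_*$ we write $\mu \le \lambda$ if $\lambda-\mu$ is a non-negative real combination of simple coroots. From now on we use
the same letter for an algebraic group and its group of $\qp$-points. Parabolic induction is smooth and unnormalised.

We always take $V$ to be stable under the group scheme $G$, so that it is the sum of its weight spaces. Any two $K$-stable lattices in
$V_E$ are commensurable, so the topological module $\MM$ does not depend on this choice.

\section{Hecke algebras}\label{sec:satake}

\subsection{The Satake transform}

We write $[g,v]$ for the element $g \otimes v$ of $M = \OO[G]\otimes_{\OO[K]} V$. The map $[g,v] \mapsto gK \otimes gv$ identifies
$M \otimes_\OO E$ with $E[G/K] \otimes_E V_E$, and $\HH = E[K\backslash G/K]$ acts through the first factor. For dominant
$\lambda \in X_*$ let $T_\lambda$ be $p^{\ang{\xi,\lambda}}$ times the characteristic function of $K\lambda(p)K$. Thus
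\begin{equation}\label{eq:hecke}
  T_\lambda [g,v] = \sum_{hK \subset K\lambda(p)K} [gh,\, p^{\ang{\xi,\lambda}} h^{-1}v].
\end{equation}
The endomorphism $p^{\ang{\xi,\lambda}}\lambda(p)^{-1}$ preserves $V$ and fixes its highest weight line. Hence the $T_\lambda$ form an
orthonormal basis of $\HH$ for the operator norm, and an $\OO$-basis of $\HH^0$. By definition, $\BB$ is the completion of $\HH$ for this norm,
and $\MM$ is the completion of $M\otimes_\OO E$ with respect to $M$. We write $\BB^0$ for the unit ball of $\BB$.

For $\varphi \in \HH$ put
\[
  \Sat(\varphi) = \sum_{\mu \in X_*} c_\mu(\varphi) e^\mu \in E[X_*], \qquad
  c_\mu(\varphi) = p^{-\ang{\xi,\mu}} \sum_{hK \subset \ov U\mu(p)K} \varphi(h).
\]
Let $E\ang{X_*}$ be the completion of $E[X_*]$ for the Gauss norm. The next lemma is contained in \cite[\S3]{ST06}; see also \cite{Her11a}.

\begin{lm}\label{lm:satake}
  The map $\Sat$ extends to an isometric algebra homomorphism $\BB \to E\ang{X_*}$. For a simple root $\alpha$ and $\varphi \in \HH$ we have
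  \[
    c_{s_\alpha\mu}(\varphi) = p^{(\ang{\xi,\alpha^\vee}+1)\ang{\alpha,\mu}}\, c_\mu(\varphi).
  \]
\end{lm}

\begin{proof}
  The classical Satake transform of $\varphi$ is $\sum_\mu p^{\ang{\xi+\rho,\mu}}c_\mu(\varphi)e^\mu$. It is multiplicative in $\varphi$ and
  $W$-invariant \cite{Gro98}. This gives the multiplicativity of $\Sat$ and the displayed formula.

  If $K\lambda(p)K$ meets $\ov U\mu(p)K$, then $\mu \le \lambda$, and for $\mu = \lambda$ the intersection is $\lambda(p)K$. As $\xi$ is
  dominant we get $\Sat(T_\lambda) \in e^\lambda + \sum_{\mu < \lambda}\OO e^\mu$. Now suppose that $\varphi = \sum b_\lambda T_\lambda$ has
  norm one, and choose $\lambda$ maximal such that $b_\lambda$ is a unit. Then $\Sat(\varphi) \in \OO[X_*]$ and $c_\lambda(\varphi)$ is a unit.
\end{proof}

\subsection{Generic fibres}

Let $\FF$ be a field extension of $E$ of the cardinality of the continuum. Its algebraic closure is isomorphic to $\mathbb C$, so that the
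classical theory of smooth representations applies. Given a homomorphism of $E$-algebras $\theta : E[X_*] \to \FF$, define an unramified character
$\chi_\theta$ of $T$ and a representation of $G$ over $\FF$ by
\[
  \chi_\theta(\mu(p)) = p^{-\ang{\xi,\mu}}\theta(e^\mu), \qquad \Pi(\theta) = (\Ind_{\ov B}^G \chi_\theta) \otimes_E V_E.
\]
Let $f_0 \in \Ind_{\ov B}^G\chi_\theta$ be the $K$-invariant function with $f_0(1) = 1$. Evaluating at $1$ shows that $\HH$ acts on $f_0$
through $\theta\circ\Sat$. Hence $[g,v] \mapsto g(f_0\otimes v)$ defines a map
\begin{equation}\label{eq:fibre}
  M \otimes_{\HH^0,\theta\circ\Sat} \FF \to \Pi(\theta).
\end{equation}
We say that $\theta$ is \emph{generic} if the character $\mu \mapsto p^{-\ang{\xi+\rho,\mu}}\theta(e^\mu)$ of $X_*$ has trivial stabiliser
in $W$ and takes neither of the values $p^{\pm1}$ on any coroot.

\begin{lm}\label{lm:generic}
  If $\theta$ is generic, then $\Pi(\theta)$ is irreducible and \eqref{eq:fibre} is an isomorphism.
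\end{lm}

\begin{proof}
  We may assume that $\FF$ is algebraically closed. The representation $I = \Ind_{\ov B}^G\chi_\theta$ is irreducible by \cite{Kat82}, hence so is
  $\Pi(\theta)$ by \cite[Appendix]{ST01}. It remains to see that the surjection $E[G/K]\otimes_\HH \FF \to I$ is injective. Its source is
  generated by Iwahori-fixed vectors. The centre of the Iwahori--Hecke algebra, which maps isomorphically onto the spherical Hecke algebra, acts on them by the same
  character as for $I$. So every irreducible subquotient of the source is isomorphic to $I$ (see \cite{Bor76}, \cite{HKP10}), and therefore has a $K$-fixed
  vector. Since the $K$-invariants of the source are one-dimensional, the kernel is zero.
\end{proof}

\section{The case of $\GL_2$}\label{sec:gl2}

\subsection{Background}

In this section $G = \GL_2(\qp)$ and $\xi = (r,0)$. We take for $V$ the $r$-th divided power of $\OO^2$, which is the dual of the module of
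homogeneous polynomials of degree $r$ in the coordinates $x_1$, $x_2$ of $\OO^2$. Let $z_0 = \diag(p,p)$ and $\ov G = G/z_0^\Z$. We put
\[
  M_r = M/(z_0-1)M = \ind_K^{\ov G} V,
\]
and $\MM_r$ is the completion of $M_r\otimes_\OO E$. Let $\tau = T_{(1,0)}$. By \eqref{eq:hecke},
\[
  \tau[g,v] = \sum_{hK \subset K\diag(p,1)K} [gh, A_hv], \qquad A_hv = p^rh^{-1}v.
\]
Each $A_h$ preserves $V$ and is invertible on $V_E$.

For $a \in E'$ with $|a| < 1$ let $\Pi_a$ be the cokernel of $\tau-a$ on $M_r\otimes_\OO E'$. Let $\Theta_a$ be the image of
$M_r\otimes_\OO\OO'$ in $\Pi_a$, let $\widehat\Pi_a$ be the completion of $\Pi_a$ with respect to $\Theta_a$, and put
$\ov\Theta_a = \Theta_a\otimes_{\OO'}\fpb$. We call $a$ \emph{exceptional} if $a^2 = 4p^{r+1}$ or $a^2 = (1+p)^2p^r$.

\begin{thm}[Berger--Breuil, Berger]\label{thm:bb}
  Suppose that $|a| < 1$, that $a$ is not exceptional, and that $E'$ contains the roots of $X^2-aX+p^{r+1}$.
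  \begin{enumerate}
  \item The Banach representation $\widehat\Pi_a$ is non-zero, admissible and topologically irreducible.
  \item The representation $\ov\Theta_a$ has finite length. Under the semisimple mod $p$ correspondence of \cite{Bre03}, $\ov\Theta_a^{\mathrm{ss}}$
    corresponds to the reduction of the crystalline representation of weight $r+2$ with trace of Frobenius $a$.
  \end{enumerate}
\end{thm}

See \cite[Thm.~4.3.1 and \S5.3]{BB10} and \cite[Thm.~A]{Ber10}. The lattice usually considered comes from $\Sym^r\OO^2$. It is
commensurable with ours, so it has the same completion and the same semisimplified reduction.

In the semisimple correspondence an irreducible Galois representation is matched with a supersingular representation. A sum of two characters is
matched with the constituents of two principal series. In either case any one constituent determines the Galois representation. Hence:
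\begin{equation}\label{eq:disjoint}
  \text{if $\ov\Theta_a^{\mathrm{ss}} \not\cong \ov\Theta_b^{\mathrm{ss}}$, then $\ov\Theta_a$ and $\ov\Theta_b$ have no common constituent.}
\end{equation}
Here $a$ and $b$ are non-exceptional points of the open unit disc.

We also need the following facts from \cite{BL94}. Let $\sigma$ be an irreducible smooth representation of $K$ over $k$. There is an
endomorphism $\tau_\sigma$ of $\ind_K^{\ov G}\sigma$ given by
\[
  \tau_\sigma[g,w] = \sum_{hK\subset K\diag(p,1)K}[gh,B_hw],
\]
where $B_{\diag(p,1)}$ is a projection of rank one and $B_{\kappa h\kappa'} = \kappa'^{-1}B_h\kappa^{-1}$ for $\kappa,\kappa' \in K$. The
module $\ind_K^{\ov G}\sigma$ is free over $k[\tau_\sigma]$. For $\lambda \in \fpb - \{0,\pm1\}$ the cokernel $\pi(\sigma,\lambda)$ of $\tau_\sigma-\lambda$ on
$\ind_K^{\ov G}\sigma\otimes_k\fpb$ is an irreducible principal series. For fixed $\sigma$ it determines $\lambda$.

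\subsection{A Schottky group}\label{sec:schottky}

The vertices of the Bruhat--Tits tree are the elements of $\ov G/K$, and $K$ acts doubly transitively on the $p+1$ neighbours of the base
vertex $o$. Let $d = (p+1)/2$. We can therefore choose $\kappa_1 = 1,\kappa_2,\dots,\kappa_d \in K$ such that the elements
\[
  h_i = \kappa_i\diag(p,1)\kappa_i^{-1}, \qquad h_i' = \kappa_i\diag(1,p)\kappa_i^{-1} \qquad (1 \le i \le d)
\]
form a set $\Sigma$ of representatives for $K\diag(p,1)K/K$. In $\ov G$ we have $h_i' = h_i^{-1}$. Reduced words in $\Sigma$ correspond
bijectively to paths without backtracking that start at $o$. Thus the $h_i$ freely generate a subgroup $\Gamma \subset \ov G$, and multiplication
$\Gamma\times K \to \ov G$ is a homeomorphism.

Let $\deg : \Gamma \to \Z$ be the homomorphism that sends $h_1$ to $1$ and the other $h_i$ to $0$. Put
\[
  A(x) = \sum_{h\in\Sigma} x^{\deg h}A_h = xA_{h_1} + x^{-1}A_{h_1'} + (\text{a constant matrix}).
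\]
As $A_{h_1}$ is invertible on $V_E$, the Laurent polynomial $\det(A(x)-a)$ is non-zero for every $a \in \qpb$.

For $x \in \OO'^\times$ let $C_x$ be the space of continuous functions $f : \ov G \to E'$ such that $f(\gamma g) = x^{\deg\gamma}f(g)$ for
$\gamma\in\Gamma$. With the supremum norm and the action by right translation, it is a unitary representation of $G$. Its restriction to $K$ is the
space of continuous functions on $K$, so it is admissible. Let $C_x^0$ be its unit ball and $\ov C_x$ the reduction of $C_x^0$. Evaluation at $1$ gives
isomorphisms
\begin{equation}\label{eq:eval}
  \Hom_G(M_r,C_x^0) \cong \Hom_\OO(V,\OO'), \qquad \Hom_K(\sigma,\ov C_x) \cong \Hom_k(\sigma,k'),
\end{equation}
where $k'$ is the residue field of $E'$. Under these isomorphisms $\tau$ acts by the transpose of $A(x)$, and $\tau_\sigma$ acts by the transpose of
$\sum_{h\in\Sigma}\bar x^{\deg h}B_h$. Both $B_{h_1}$ and $B_{h_1'}$ are projections of rank one. Hence
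\begin{equation}\label{eq:trace}
  \operatorname{tr}\big(\tau_\sigma \mid \Hom_K(\sigma,\ov C_x)\big) = \bar x + \bar x^{-1} + t_\sigma,
\end{equation}
where $t_\sigma \in k$ does not depend on $x$.

\subsection{Variation of the reduction}

\begin{lm}\label{lm:sigma}
  Suppose that $r \ge p$. Then $V/\varpi V$ has an irreducible $K$-subrepresentation $\sigma$ such that $\tau$ vanishes on the subrepresentation
  $\ind_K^{\ov G}\sigma$ of $M_r/\varpi M_r$.
\end{lm}

\begin{proof}
  Modulo $\varpi$ the endomorphism $A_{\diag(p,1)}$ is the projection onto the highest weight line. Its kernel is the annihilator of the polynomial $x_1^r$. So
  the common kernel of all the $A_h$ on $V/\varpi V$ is the annihilator of the span of the $r$-th powers of the $\mathbb F_p$-rational linear forms. This
  span has dimension at most $p+1$, and it has dimension $2$ if $r = p$. In both cases its dimension is less than $r+1$. The common kernel is thus a non-zero
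  $K$-stable subspace, and we take $\sigma$ inside it.
\end{proof}

\begin{prop}\label{prop:infinite}
  Suppose that $r \ge p$. There is a real number $c_0 < 1$ such that the representations $\ov\Theta_a^{\mathrm{ss}}$, for non-exceptional $a \in \qpb$ with
  $|a| \le c_0$, fall into infinitely many isomorphism classes.
\end{prop}

\begin{proof}
  \emph{Step 1. The choice of $c_0$.} The coefficients of the characteristic polynomial of $A(x)$ lie in $\OO[x^{\pm1}]$. There is a finite
  set $Z \subset \fpb^\times$ such that, for every unit $x \in \qpb$ with $\bar x \notin Z$, each coefficient has absolute value at $x$ equal to its Gauss
  norm. The Newton polygon of $A(x)$ is then independent of $x$. Hence there is a $c_0 < 1$ such that all eigenvalues of $A(x)$ that are not units have
  absolute value at most $c_0$. Since $\det(A(x)-a)$ is a non-zero Laurent polynomial for each exceptional $a$, we may enlarge $Z$ so that no
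  eigenvalue of $A(x)$ is exceptional when $\bar x \notin Z$.

  Let $\sigma$ be as in Lemma~\ref{lm:sigma}. By \eqref{eq:trace}, infinitely many $\lambda \in \fpb - \{0,\pm1\}$ occur as an eigenvalue
  of $\tau_\sigma$ on $\Hom_K(\sigma,\ov C_x)$ for some $x$ with $\bar x \notin Z$. Each $\ov\Theta_a$ has finite length. So it suffices to show that for
  each such $\lambda$, the representation $\pi(\sigma,\lambda)$ is a constituent of $\ov\Theta_a$ for some eigenvalue $a$ of $A(x)$ with $|a| < 1$.
  Fix $\lambda$ and $x$, take $E'$ sufficiently large, and let $\ov\phi : \sigma \to \ov C_x$ be an eigenvector with eigenvalue $\lambda$.

  \emph{Step 2. Lifting $\ov\phi$.} Write $\Hom_G(M_r,C_x^0) = F_0\oplus F_1$, where $\tau$ is invertible on $F_0$ and topologically nilpotent on $F_1$.
  Reduction and restriction to $\sigma$ give a map
  \[
    \Hom_G(M_r,C_x^0) \to \Hom_K(\sigma,\ov C_x),
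  \]
  which is surjective by \eqref{eq:eval}. By Lemma~\ref{lm:sigma} it kills every element of the form $\phi\circ\tau$, so it kills $F_0$. Thus $\ov\phi$
  is the image of some $\phi \in F_1$.

  \emph{Step 3. The constituents.} Choose a basis $\phi_1,\dots,\phi_n$ of $F_1[1/p]$ such that $\phi_i\circ(\tau-a_i)$ lies in the span of
  $\phi_1,\dots,\phi_{i-1}$. The $a_i$ are the eigenvalues of $A(x)$ that are not units. Let $Y_i \subset C_x$ be the closed $E'$-span of the images of
  $\phi_1,\dots,\phi_i$. Then $\phi_i$ induces a $G$-linear map $\Pi_{a_i} \to Y_i/Y_{i-1}$ that has dense image and is bounded on $\Theta_{a_i}$. It extends to
  $\widehat\Pi_{a_i}$. A continuous equivariant map between admissible Banach representations has closed image \cite{ST02}. By
  Theorem~\ref{thm:bb}(1), $Y_i/Y_{i-1}$ is therefore zero or isomorphic to $\widehat\Pi_{a_i}$.

  Put $Y_i^0 = Y_i\cap C_x^0$. Then $Y_i^0/Y_{i-1}^0$ is a bounded open $G$-stable lattice in $Y_i/Y_{i-1}$. If it is non-zero, it is commensurable with the completion of
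  $\Theta_{a_i}$. Hence the reduction of $Y_n^0$ has finite length, and over $\fpb$ each of its constituents occurs in some $\ov\Theta_{a_i}$. This reduction is
  a subrepresentation of $\ov C_x$, and by Step~2 it contains $\ov\phi(\sigma)$. Over $\fpb$ the latter generates a copy of $\pi(\sigma,\lambda)$.
\end{proof}

\subsection{Linear forms}

For non-zero $c \in \OO$ let $\OO\ang{\tau/c}$ be the $p$-adic completion of $\OO[\tau/c]$. It is the ring of analytic functions on the disc
$|\tau| \le |c|$ that are bounded by $1$.

\begin{prop}\label{prop:finite}
  Suppose that there is a non-zero $\OO[\tau]$-linear map $\ell : M_r \to \OO\ang{\tau/c}$. Then the representations $\ov\Theta_a^{\mathrm{ss}}$, for
  non-exceptional $a \in \qpb$ with $|a| < |c|$, fall into finitely many isomorphism classes.
\end{prop}

\begin{proof}
  Let $\mathfrak a$ be the ideal of $\OO\ang{\tau/c}$ generated by $\ell(M_r)$, and let $\mathfrak m$ be the maximal ideal $(\varpi,\tau/c)$. The ring is
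  noetherian, so $\mathfrak a/\mathfrak m\mathfrak a$ has finite dimension $n$ over $k$. As $\mathfrak a \ne 0$, its elements have only finitely many common zeros, and we discard these.

  Let $a \in E'$ be one of the remaining points. Choose a generator $b_a$ of the non-zero ideal of $\OO'$ generated by the values $f(a)$, $f \in \mathfrak a$.
  The map $m \mapsto b_a^{-1}\ell(m)(a)$ extends to a surjection $M_r\otimes_\OO\OO' \to \OO'$ that kills the image of $\tau-a$. Its target is
  torsion-free, so it factors through $\Theta_a$. Its reduction is a non-zero functional
  \[
    \ov\ell_a : M_r\otimes_\OO\fpb \to \ov\Theta_a \to \fpb.
  \]
  Since $|a| < |c|$, evaluation at $a$ sends $\mathfrak m$ into the maximal ideal of $\OO'$. So the restriction of $\ov\ell_a$ to $M_r$ is the composite of
  the fixed map $M_r \to \mathfrak a/\mathfrak m\mathfrak a$ with a $k$-linear map $\mathfrak a/\mathfrak m\mathfrak a \to \fpb$. Hence the $\ov\ell_a$ span an $\fpb$-vector space of dimension at most $n$.

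  Now suppose that the $\ov\Theta_{a_i}^{\mathrm{ss}}$ for $1 \le i \le s$ are pairwise non-isomorphic. The image of the map
  $M_r\otimes_\OO\fpb \to \bigoplus_i\ov\Theta_{a_i}$ surjects onto each summand. By \eqref{eq:disjoint} its length is at least the sum of their lengths, so the
  map is surjective. It follows that the $\ov\ell_{a_i}$ are linearly independent, and therefore $s \le n$.
\end{proof}

Combining the two propositions we obtain the following statement. It holds for every coefficient field $E$, with the same $c_0$.

\begin{coroll}\label{cor:no-forms}
  Suppose that $r \ge p$ and $c_0 < |c| \le 1$. Then every $\OO[\tau]$-linear map $M_r \to \OO\ang{\tau/c}$ is zero.
\end{coroll}

\begin{proof}[Proof of Theorem~\ref{thm:gl2}]
  (3) After enlarging $E$ we can choose $c$ with $c_0 < |c| < 1$. Restriction from the open unit disc to the disc $|\tau|\le|c|$ is injective and
  continuous. So a non-zero map as in (3) would, after scaling, contradict Corollary~\ref{cor:no-forms}.

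  (2) If $r \ge p$, then $\MM_r$ is not topologically free by (3). If $r \le p-1$, then $\sigma = V/\varpi V$ is irreducible and $\tau$ reduces to
  $\tau_\sigma$. Lifting a basis of $M_r/\varpi M_r$ over $k[\tau]$ gives a map $\OO[\tau]^{(I)} \to M_r$ between torsion-free $\OO$-modules that is
  bijective modulo $\varpi$. It induces an isomorphism of $p$-adic completions.

  (1) The ring $E\ang\tau$ is a principal ideal domain, and each of its maximal ideals is generated by a polynomial with roots in the closed unit disc. So it is enough to show, for every $E'$ and every
  $a \in \OO'$, that $\tau-a$ is injective and not surjective on $\MM_r\otimes_E E'$. We may assume that $E' = E$.

  An element of $\MM_r$ can be written uniquely as $m = \sum_{\gamma\in\Gamma}[\gamma,m_\gamma]$, with $m_\gamma \in V_E$ tending to zero. For a finite quotient $Q$ of
  $\Gamma$ consider the map
  \[
    \MM_r \to E\ang{x^{\pm1}}\otimes_E E[Q]\otimes_E V_E, \qquad m \mapsto \sum_\gamma x^{\deg\gamma}\otimes\bar\gamma\otimes m_\gamma.
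  \]
  It intertwines $\tau$ with the matrix $\sum_{h\in\Sigma}x^{\deg h}R_h\otimes A_h$, where $R_h$ is right multiplication by $\bar h$. The coefficient of $x$ in this matrix is
  invertible. Hence $\tau-a$ has non-zero determinant on the target, and so it is injective there. If $m \ne 0$, we can choose $Q$ so that it separates the finitely many $\gamma$
  for which $m_\gamma$ has maximal norm. The image of $m$ is then non-zero, so $(\tau-a)m \ne 0$.

  Suppose next that $a$ is a unit. By Hensel's lemma $a = u + p^{r+1}u^{-1}$ for some $u \in \OO^\times$. Let $\eta : V \to \OO$ be the linear form given by $x_1^r$. The formula
  \[
    [\bar u\diag(p^i,p^j),v] \mapsto u^{i-j}\eta(v) \qquad (\bar u \in \ov U)
  \]
  defines a non-zero map $M_r \to \OO$. Using the representatives $\diag(p,1)$ and $\big(\begin{smallmatrix}1&0\\ b&p\end{smallmatrix}\big)$, $0 \le b < p$, one
  sees that it kills the image of $\tau-a$. So $\tau-a$ is not surjective on $\MM_r$. If $|a| < 1$ and $a$ is not exceptional, the same
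  conclusion follows from $\widehat\Pi_a \ne 0$. Finally, surjectivity is an open condition on bounded operators on a Banach space, so $\tau-a$ is not
  surjective for the exceptional values either.
\end{proof}

\section{The general case}\label{sec:general}

We return to a general group $G$. Fix a simple root $\alpha$ and put $r = \ang{\xi,\alpha^\vee}$.

\subsection{Restriction to an annulus}

Let
\[
  R = \OO\ang\tau[u]/(u^2-\tau u+p^{r+1}), \qquad u' = \tau-u = p^{r+1}u^{-1}.
\]
This is the ring of analytic functions on the annulus $|p|^{r+1} \le |u| \le 1$ that are bounded by $1$. It is a $p$-adically complete domain, and it is free over $\OO\ang\tau$
with basis $1$, $u$. Let $\FF$ be its field of fractions.

\begin{df}
  Let $\Pi$ be a representation of a group $H$ over $\FF$. An $\FF$-linear functional $\ell$ on $\Pi$ is \emph{$H$-bounded} if for every $w \in \Pi$
  there is a non-zero $\delta \in R$ such that $\delta\,\ell(hw) \in R$ for all $h \in H$.
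\end{df}

For a character $\psi : X_* \to \OO^\times$ with $\psi(\alpha^\vee) = 1$, define $\theta_\psi : E[X_*] \to \FF$ by
\[
  \theta_\psi(e^\mu) = \psi(\mu)u^{\ang{\alpha,\mu}}.
\]

\begin{lm}\label{lm:annulus}
  Suppose that there is a non-zero continuous $\BB$-linear map $\ell : \MM \to \BB$. Then, after enlarging $E$, there is a $\psi$ such that $\theta_\psi$ is generic and
  $\Pi(\theta_\psi)$ has a non-zero $G$-bounded functional.
\end{lm}

\begin{proof}
  First let $\psi$ be arbitrary. For $\varphi \in \HH^0$ all $c_\mu(\varphi)$ lie in $\OO$. If $n = \ang{\alpha,\mu} > 0$, then by Lemma~\ref{lm:satake} the terms of
  $\Sat(\varphi)$ indexed by $\mu$ and $s_\alpha\mu$ together contribute $c_\mu(\varphi)\psi(\mu)(u^n+u'^n)$ to $\theta_\psi(\Sat(\varphi))$. Hence
  $\theta_\psi\circ\Sat$ maps $\HH^0$ into $R$. It extends to a continuous homomorphism $\zeta_\psi : \BB^0 \to R$.

  Scale $\ell$ so that $\ell(M) \subset \BB^0$, and choose a non-zero $b \in \ell(M)$. By Lemma~\ref{lm:satake} the element
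  $\Sat(b)\prod_\beta(e^{\beta^\vee}-1)$ of $E\ang{X_*}$ is non-zero, where $\beta$ runs over the roots. After enlarging $E$, we can find a character
  $\psi_0 : X_* \to \OO^\times$ at which it does not vanish, and a unit $u_0$ with $u_0^2 = \psi_0(\alpha^\vee)$. Put
  $\psi(\mu) = \psi_0(\mu)u_0^{-\ang{\alpha,\mu}}$. Then $\psi(\alpha^\vee) = 1$, and $\theta_\psi$ specialises to $\psi_0$ at $u = u_0$. In particular $\zeta_\psi(b) \ne 0$.

  The character $\mu \mapsto p^{-\ang{\xi+\rho,\mu}}\psi_0(\mu)$ has trivial stabiliser in $W$, because $\xi+\rho$ is regular and $\psi_0$ takes unit values. Its value on
  $\beta^\vee$ is not a power of $p$, because $\psi_0(\beta^\vee) \ne 1$. These two properties are inherited by $\theta_\psi$, which is therefore generic.

  By Lemma~\ref{lm:generic}, the map $\zeta_\psi\circ\ell : M \to R$ induces a non-zero functional on $\Pi(\theta_\psi)$. It takes values in $R$ on the $R$-span of the image of $M$.
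  This span is $G$-stable and contains a non-zero multiple of every non-zero vector, so the functional is $G$-bounded.
\end{proof}

\subsection{Descent to $\GL_2$}

Let $P = LN$ be the standard parabolic subgroup whose Levi subgroup $L$ has roots $\pm\alpha$, and let $\ov P$ be the opposite parabolic. Fix $\psi$ such that
$\theta = \theta_\psi$ is generic, and put
\[
  \pi_L = \Ind_{\ov B\cap L}^L\chi_\theta, \qquad \Pi_L = \pi_L\otimes_E V_E^N.
\]
Here $V_E^N$ is the irreducible algebraic representation of $L$ of highest weight $\xi$. By transitivity of induction,
$\Pi(\theta) = (\Ind_{\ov P}^G\pi_L)\otimes_E V_E$.

\begin{prop}\label{prop:levi}
  If $\Pi(\theta)$ has a non-zero $G$-bounded functional, then $\Pi_L$ has a non-zero $L$-bounded functional.
\end{prop}

\begin{proof}
  We use the functions from the proof of \cite[Thm.~3.1]{Her11b}. Let $\Omega \subset N$ be compact open. For $y \in \pi_L$ let
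  $f_{\Omega,y} \in \Ind_{\ov P}^G\pi_L$ be the function that vanishes outside $\ov P\Omega^{-1}$ and equals $y$ on $\Omega^{-1}$. Define an injective $\FF$-linear map
  \[
    j_\Omega : \Pi_L \to \Pi(\theta), \qquad y\otimes v \mapsto f_{\Omega,y}\otimes v.
  \]
  It is additive in $\Omega$ for disjoint unions. As $N$ acts trivially on $V_E^N$, we have
  \begin{equation}\label{eq:j}
    \nu\, j_\Omega(w) = j_{\nu\Omega}(w), \qquad m\, j_\Omega(w) = j_{m\Omega m^{-1}}(mw) \qquad (\nu\in N,\ m\in L).
  \end{equation}

  Let $N_0 = N\cap K$ and let $\ell$ be the given functional. Since $\Pi(\theta)$ is irreducible, it is generated by the image of $j_{N_0}$. Translates of
  $G$-bounded functionals are $G$-bounded. We may therefore assume that $\ell_L = \ell\circ j_{N_0}$ is non-zero.

  Choose $\mu \in X_*$ with $\ang{\alpha,\mu} = 0$ and $\ang{\beta,\mu} > 0$ for all simple roots $\beta \ne \alpha$. Then $z = \mu(p)$ is central in $L$, and it acts on $\Pi_L$ by
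  $\chi_\theta(z)\xi(z) = \psi(\mu) \in \OO^\times$. The subgroups $z^nN_0z^{-n}$ shrink to the identity as $n \to \infty$. Thus, given $m \in L$, we can write
  $m^{-1}N_0m$ as a finite disjoint union of cosets $\nu_iz^nN_0z^{-n}$ for some $n$. By \eqref{eq:j},
  \[
    j_{N_0}(mw) = m\,j_{m^{-1}N_0m}(w) = \psi(\mu)^{-n}\sum_i m\nu_iz^n\,j_{N_0}(w).
  \]
  So if $\delta\ell$ takes values in $R$ on the $G$-orbit of $j_{N_0}(w)$, then $\delta\,\ell_L(mw) \in R$ for all $m \in L$.
\end{proof}

\begin{prop}\label{prop:rank-one}
  If $r \ge p$, then every $L$-bounded functional on $\Pi_L$ is zero.
\end{prop}

\begin{proof}
  Pull back $\Pi_L$ along the homomorphism $\SL_2(\qp) \to L$ attached to $\alpha$. The result is the tensor product of $\Sym^rE^2$ with the representation of
  $\SL_2(\qp)$ induced from the unramified character $\chi_\theta\circ\alpha^\vee$, which sends $p$ to $p^{-r}u^2$.

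  Let $\Pi_2$ be the representation $\Pi(\theta_1)$ formed for the group $\GL_2(\qp)$, the weight $(r,0)$ and the character $\psi = 1$. Its restriction to $\SL_2(\qp)$
  has the same description. So an $L$-bounded functional on $\Pi_L$ is the same functional as an $\SL_2(\qp)$-bounded functional $\ell$ on $\Pi_2$. The centre of $\GL_2(\qp)$ acts on
  $\Pi_2$ through $\OO^\times$, with $z_0$ acting trivially. Together with $\SL_2(\qp)$ it generates a subgroup of finite index. Hence $\ell$ is $\GL_2(\qp)$-bounded.

  Since $u$ is transcendental over $E$, the homomorphism $\theta_1$ is generic. By Lemma~\ref{lm:generic}, the image of the map
  \[
    \iota : M_r \to \Pi_2, \qquad [g,v] \mapsto g(f_0\otimes v)
  \]
  spans $\Pi_2$ over $\FF$. We have $\Sat(\tau) = e^{(1,0)}+p^{r+1}e^{(0,1)}$, so $\iota$ intertwines the operator $\tau$ with multiplication by $u+u' = \tau \in R$. Apply the
  definition of boundedness to the vectors $f_0\otimes v$, where $v$ runs over a basis of the lattice that defines $M_r$. We obtain a non-zero $\delta \in R$ such that
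  $\delta\,\ell\circ\iota$ is an $\OO[\tau]$-linear map
  \[
    M_r \to R = \OO\ang\tau\oplus\OO\ang\tau u.
  \]
  Both of its components vanish by Corollary~\ref{cor:no-forms} with $c = 1$. Hence $\ell = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
  Choose $\alpha$ with $r = \ang{\xi,\alpha^\vee} \ge p$. By Lemma~\ref{lm:annulus} and Proposition~\ref{prop:levi}, a non-zero continuous $\BB$-linear map
  $\MM \to \BB$ would give a non-zero $L$-bounded functional on $\Pi_L$. This contradicts Proposition~\ref{prop:rank-one}. Composing with the coordinate maps, we see
  that every continuous $\BB$-linear map $\MM \to c_0(I,\BB)$ is zero as well.

  Finally, suppose that $M'$ is as in the corollary and that it is projective. Then there is a non-zero $\HH^0$-linear map $M' \to \HH^0$. Its restriction to $M$ is
  non-zero, since $M'/M$ is $p$-power torsion. Completing this restriction gives a non-zero continuous $\BB$-linear map $\MM \to \BB$, which is impossible.
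\end{proof}

\end{document}
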